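\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\div{\mathrm{div}\,}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\S{\mathcal{S}}
\def\W{\mathcal{W}}
\def\RR{\mathcal{R}}
\def\TT{\mathcal{T}}
\def\LL{\mathbb{L}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\DD{\mathbb{D}}
\def\T{\mathbb{T}^3}
\def\q{\mathbf{q}}
\def\se{\mathsf{e}}
\def\sfb{\mathsf{b}}
\def\IN{\mathrm{in}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\jp}[1]{[\![ #1 ]\!]}

\begin{document}

\title[Hall-MHD limit of Vlasov-Maxwell-Boltzmann]{Hydrodynamic Limit of the Incompressible Hall-MHD System\\ from the Vlasov-Maxwell-Boltzmann System\\ with Vanishing Electron Mass}
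\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the incompressible viscous and resistive Hall-MHD equations from the Vlasov-Maxwell-Boltzmann system for ions and electrons, letting the Knudsen number and the mass ratio tend to zero together. The convergence is strong, has an explicit rate, and holds as long as the limit solution is smooth, whatever its size. When all collisions have the same mean free path, the limiting Ohm's law for hard spheres also contains anisotropic and thermoelectric terms of Braginskii type. To our knowledge, the earlier kinetic derivations of Hall-MHD are formal. The proof carries the truncated Hilbert expansion and the kinetic Ohm's law of Jiang, Luo and Zhang over to disparate masses, with the help of the generators of the Galilean group.

\smallskip\noindent\textsc{Keywords}. Hall effect; generalized Ohm's law; Vlasov-Maxwell-Boltzmann system; small mass ratio; Hilbert expansion

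\smallskip\noindent\textsc{2020 Mathematics Subject Classification}. 35Q20, 35Q83, 76P05, 76W05, 82D10
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ion-electron Vlasov-Maxwell-Boltzmann system and its hydrodynamic limits}

Consider a plasma on $\T$ made of ions of mass $1$ and charge $+1$, and of electrons of mass $\delta^2$ and charge $-1$. Let $v\in\mathbb R^3$ be the ion velocity and $w/\delta$ the electron velocity. In the variables $v$ and $w$ both species have the equilibrium $M=(2\pi)^{-3/2}e^{-|\cdot|^2/2}$. We take the Knudsen and Mach numbers equal to $\eps$, measure time in units of $1/\eps$, and write the fields as $\eps^2E_\eps$ and $\eps B_\eps$. With the other physical constants equal to one, the Vlasov-Maxwell-Boltzmann (VMB) system is
\begin{equation}\label{VMB}\tag{VMB}
\left\{\begin{aligned}
&\eps\p_tF^i+v\cdot\nabla_xF^i+\eps(\eps E_\eps+v\times B_\eps)\cdot\nabla_vF^i=\tfrac1\eps Q(F^i,F^i)+\tfrac{\kappa}{\eps\delta}Q^{ie},\\
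&\eps\p_tF^e+\tfrac w\delta\cdot\nabla_xF^e-\tfrac\eps\delta\big(\eps E_\eps+\tfrac w\delta\times B_\eps\big)\cdot\nabla_wF^e=\tfrac1{\eps\delta}Q(F^e,F^e)+\tfrac{\kappa}{\eps\delta}Q^{ei},\\
&\eps^2\p_tE_\eps-\nabla\times B_\eps=-j_\eps,\qquad j_\eps=\tfrac1\eps\Big(\int vF^i\d v-\int\tfrac w\delta F^e\d w\Big),\\
&\p_tB_\eps+\nabla\times E_\eps=0,\qquad \eps^2\div E_\eps=\int F^i\d v-\int F^e\d w,\qquad \div B_\eps=0.
\end{aligned}\right.
\end{equation}
Here $Q$ is the hard-sphere Boltzmann operator, with kernel $|(v-v_*)\cdot\omega|$. An elastic collision of an ion with an electron is given by
\begin{equation}\label{coll}
v'=v+\frac{2\delta (z\cdot\omega)\,\omega}{1+\delta^2},\qquad w'=w-\frac{2(z\cdot\omega)\,\omega}{1+\delta^2},\qquad z=w-\delta v,\quad\omega\in\mathbb S^2,
\end{equation}
and
\[
Q^{ie}(v)=\iint b\,\big(F^i(v')F^e(w')-F^i(v)F^e(w)\big)\d\omega\d w,\qquad b=|z\cdot\omega|^\gamma .
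\]
The operator $Q^{ei}(w)$ is the same integral with $\d v$ in place of $\d w$. We allow hard spheres ($\gamma=1$) and Maxwellian interaction ($\gamma=0$). The number $\kappa$ is the relative strength of the ion-electron collisions.

Friction between the species gives a resistivity proportional to $\kappa\delta/\eps^2$. We keep it finite, and study the regime
\begin{equation}\label{regime}
\kappa=\eps^2/\delta\le1,\qquad \delta\to0,\qquad \kappa\to\kappa_0\in[0,1].
\end{equation}
In particular $\eps\le\delta^{1/2}\to0$. If all collisions have the same mean free path, then $\kappa=1$ and the mass ratio is $\eps^4$.

We shall show that the limit is the system
\begin{equation}\label{HMHD}\tag{HMHD}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\mu\Delta u+\nabla p=j\times B,&&\div u=0,\\
&\p_tB+\nabla\times E=0,\qquad j=\nabla\times B,&&\div B=0,\\
&E+u\times B=j\times B+\eta j-\kappa_0\av{\beta wH}.
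\end{aligned}\right.
\end{equation}
The bracket is the average with respect to $M$, and
\[
\beta(w)=\tfrac{8\pi}{\gamma+3}|w|^\gamma,\qquad \eta=\tfrac13\av{\beta|w|^2}.
\]
The viscosity $\mu>0$ and the function $H(t,x,w)$ are defined in Section \ref{Sec:Formal}. The latter is determined by $B$, and satisfies $\av{wH}=0$. Hence the last term of Ohm's law vanishes if $\kappa_0=0$ or $\gamma=0$. In these cases \eqref{HMHD} is the classical Hall-MHD system, with induction equation
\begin{equation}\label{classical}
\p_tB-\nabla\times(u\times B)+\nabla\times\big((\nabla\times B)\times B\big)=\eta\Delta B .
\end{equation}
For $\gamma=1$ and $\kappa_0>0$ the last term contributes a field-dependent resistivity tensor and a thermal force.

\subsection{Historical remarks}

Guo \cite{Guo03} constructed global classical solutions of VMB near equilibrium, and Jang \cite{Jang} justified a diffusive limit in which the magnetic field is absent at leading order. Ars\'enio and Saint-Raymond \cite{AS} classified the viscous incompressible regimes for equal masses and studied them for renormalized solutions. For classical solutions, the limit to the Navier-Stokes-Fourier-Maxwell system with Ohm's law was proved by Jiang and Luo \cite{JL} and, through a Hilbert expansion, by Jiang, Luo and Zhang \cite{JLZ}. Zhang \cite{Zhang} obtained resistive MHD. In all these limits the species have equal masses, so that their Hall contributions cancel.

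Hall-MHD goes back to Lighthill \cite{Lighthill} and is a standard model of magnetic reconnection. Its Cauchy problem was studied in \cite{ADFL,CDL} and in many later works. Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} derived it formally from two-fluid and kinetic models. Jang and Masmoudi \cite{JM} gave a formal derivation of the Hall effect from VMB. The transport theory of magnetized electrons is due to Braginskii \cite{Brag}; systematic formal expansions in the mass ratio are found in \cite{DL,GMM}.

On the rigorous side, Peng, Wang and Xu \cite{PWX} reached Hall-MHD from a Navier-Stokes-Maxwell system in which the generalized Ohm's law is already assumed. Massless electron limits of kinetic equations are known for electrostatic interaction or an external magnetic field \cite{BGNS,FG,Herda}. We know of no earlier proof that Hall-MHD is a limit of VMB. This paper gives one.

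\subsection{Hilbert expansion and well-prepared initial data}

Write
\[
F^i=M(1+\eps f_\eps),\qquad F^e=M(1+\eps g_\eps),\qquad U_\eps=(f_\eps,g_\eps).
\]
Let $(u_0,B_0)$ solve \eqref{HMHD}, with associated $p_0$, $j_0$, $E_0$ and $H$. The expansion of $f_\eps$ starts with $u_0\cdot v$. The function $g_\eps$ tends to zero, and the Hall effect is carried by its odd part in $w$:
\[
g_\eps^{\rm odd}\approx\delta\big((u_0-j_0)\cdot w+\kappa_0H\big).
\]
The full expansion is \eqref{ansatz} below. The initial data need only agree with its leading term $(u_0\cdot v,0)$. In particular, the initial current is not required to be close to $\nabla\times B_0$.

\subsection{Notations and main results}

Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are independent of $\eps$ and $\delta$. We write $\av{\cdot,\cdot}$ and $|\cdot|_2$ for the inner product and norm of $L^2(M)$ or $L^2(M)^2$. Let $\nu\sim1+|v|$ be the hard-sphere collision frequency and $|f|_\nu=|\nu^{1/2}f|_2$. The space $\W^s$ consists of the functions whose velocity derivatives of order at most $s$ lie in $L^2(\nu^kM)$ for every $k$. Set
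\[
\Gamma(f,g)=M^{-1}Q(Mf,Mg),\qquad Lf=-\Gamma(1,f)-\Gamma(f,1).
\]
Let $P$ be the orthogonal projection onto $\ker L$, acting on pairs componentwise. We put $f^\perp=P^\perp f=f-Pf$, and call $f$ microscopic if $Pf=0$. For an electron function,
\[
Pg=\rho+m\cdot w+\theta h,\qquad h=\tfrac12(|w|^2-3),\qquad P_0g=\rho+\theta h,\qquad g^\sharp=g-P_0g.
\]
We write $m(g)$ and $\theta(g)$ when the function must be named, and $\bar\theta$ for the mean of $\theta$ over $\T$.

Regularity in velocity is measured by the following operators on pairs $(f,g)$:
\[
Y_k=\big(\p_{v_k}-v_k,\ \delta(\p_{w_k}-w_k)\big),\qquad \Omega_k=\big((v\times\nabla_v)_k,\ (w\times\nabla_w)_k\big),\qquad k=1,2,3.
\]
They generate the Galilean boosts and the rotations of $(Mf,Mg)$. The letter $Z$ stands for any of them, and $Z^I$ for an ordered product of length $|I|$. Given a norm $|\cdot|_\flat$ in velocity, $\|\cdot\|_\flat$ is its $L^2_x$ norm, and
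\[
\nn{U}_\flat^2=\sum_{|\alpha|+|I|\le3}\|\p_x^\alpha Z^IU\|_\flat^2 .
\]
We omit the subscript for $\flat=2$, and use the same notation for single components.

\begin{theorem}\label{Main}
Let $\gamma\in\{0,1\}$ and $\kappa_0\in[0,1]$, and let $(u_0,B_0)$ be a smooth solution of \eqref{HMHD} on $[0,T]\times\T$. There are $\lambda_0,C>0$ with the following property. Let $0<\eps^2\le\delta$ and $\kappa=\eps^2/\delta$. Assume that the data $(U_\eps^\IN,E_\eps^\IN,B_\eps^\IN)$ satisfy the two divergence constraints in \eqref{VMB}, and that
\[
\lambda:=\delta^{1/2}+|\kappa-\kappa_0|+\nn{U_\eps^\IN-(u_0(0)\cdot v,0)}+\|(\eps E_\eps^\IN,B_\eps^\IN-B_0(0))\|_{H^3}\le\lambda_0 .
\]
Then \eqref{VMB} has a unique solution on $[0,T]$ such that $U_\eps$ is continuous in time for $\nn{\cdot}$, $\nn{U_\eps}_\nu\in L^2(0,T)$, and $(E_\eps,B_\eps)\in C([0,T];H^3)$. It satisfies
\begin{gather}
\sup_{0\le t\le T}\Big(\nn{U_\eps-(u_0\cdot v,0)}+\|(\eps E_\eps,B_\eps-B_0)\|_{H^3}\Big)\le C\lambda,\label{main1}\\
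\|j_\eps-j_0\|_{L^2(0,T;H^3)}+\big\|\delta^{-1}g_\eps^{\rm odd}-(u_0-j_0)\cdot w-\kappa_0H\big\|_{L^2(0,T;H^3_xL^2(M))}\le C\lambda.\label{main2}
\end{gather}
If $F^i$ and $F^e$ are nonnegative initially, they remain so.
\end{theorem}

Smooth divergence-free data always generate a local smooth solution of \eqref{HMHD}; see Lemma \ref{Lm-limit}. Admissible positive kinetic data are
\[
F^i=M(v-\eps u_0(0,x)),\qquad F^e=M,\qquad E_\eps=0,\qquad B_\eps=B_0(0),
\]
and for them $\lambda\lesssim\delta^{1/2}+|\kappa-\kappa_0|$. Three cases deserve mention.
\begin{enumerate}
\item Hard spheres with $\eps^2\ll\delta\ll1$ give the classical system \eqref{classical}.
\item Maxwellian ion-electron interaction with $\delta=\eps^2$ gives \eqref{classical} at rate $\eps$.
\item Hard spheres with $\delta=\eps^2$ give \eqref{HMHD} with $\kappa_0=1$, again at rate $\eps$.
\end{enumerate}
The constants depend on $T$. The speed of light and the Debye length are fixed in ion units, as in the normalization of \cite{Guo03}. We do not treat Coulomb collisions, nor the further limit in which light is much faster than the thermal electrons.

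\subsection{Main ideas and novelties}

We take two ideas from \cite{JLZ}. The first is to build the kinetic solution around a given fluid solution with a short Hilbert expansion. The second is to read an Ohm's law for the remainder off the collision operator, and to use it to control the singular current. Here the current contains $m(g)/\delta$, and Lemma \ref{Lm-Ohm} shows that this quantity is dissipated. That estimate is what allows us to handle the magnetic force on the electrons, which has size $\delta^{-2}$.

The vanishing mass ratio causes three further difficulties.

First, the Lorentz force calls for velocity derivatives, whereas the ion-electron operator has the factor $\delta^{-2}$ and degenerates as $\delta\to0$. The operators $Y$ and $\Omega$ obey an exact Leibniz rule with every collision operator, for every $\delta$. Moreover the Lorentz force of each species is a combination of them. For other uses of commuting vector fields in kinetic theory, see \cite{Smu,CLN}.

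Second, the magnetic commutators are as large as the dissipation, and $B_0$ is not small. We arrange the estimates in a triangular order. This requires the fast heat conduction of the electrons, which we recover from a moment equation in the manner of \cite{Guo03,Guo06}.

Third, heat conduction does not act on the mean electron temperature, whose square has a singular coefficient in the equation. We cancel it with a corrector that depends on the solution.

\subsection{Organization of this paper}

Section \ref{Sec:Formal} derives \eqref{HMHD} and the remainder system. Section \ref{Sec:Prelim} collects estimates on the collision operators and two existence statements. Section \ref{Sec:Uniform} states the uniform estimates and deduces Theorem \ref{Main}. These estimates are proved in Section \ref{Sec:Proofs}, and the existence statements in the appendices.

\section{Formal Analysis: Hilbert Expansion}\label{Sec:Formal}

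\subsection{Derivation of limit equations}

For a function $\Phi(v,w)$, let $\Phi'=\Phi(v',w')$ and
\[
\C[\Phi]=(\C^i[\Phi],\C^e[\Phi])=\Big(\iint b\,(\Phi'-\Phi)M(w)\d\omega\d w,\ \iint b\,(\Phi'-\Phi)M(v)\d\omega\d v\Big).
\]
Inside $\C$, ion functions depend on $v$ and electron functions on $w$. Put
\[
\Lambda=\frac1{\eps^2\delta}\ge\frac1{\delta^2},\qquad \q=\mathrm{diag}(1,-\delta^{-2}),\qquad \Xi=\Big(v,-\frac w\delta\Big),\qquad \TT=\Big(\frac v\eps\cdot\nabla_x,\frac{w}{\eps\delta}\cdot\nabla_x\Big),
\]
and, for pairs $U=(f,g)$ and $\tilde U=(\tilde f,\tilde g)$,
\begin{align*}
\LL U&=(\eps^{-2}Lf,\ \Lambda Lg)-\delta^{-2}\C[f+g],\\
\NN(U,\tilde U)&=\big(\eps^{-1}\Gamma(f,\tilde f),\ \eps\Lambda\Gamma(g,\tilde g)\big)+\eps\delta^{-2}\C[f\tilde g].
\end{align*}
Then $j_\eps=\av{\Xi,U_\eps}$, and the kinetic equations become
\begin{equation}\label{Ueq}
\p_tU_\eps+\TT U_\eps-E_\eps\cdot\Xi+\q(\eps E_\eps\cdot Y-B_\eps\cdot\Omega)U_\eps+\LL U_\eps=\NN(U_\eps,U_\eps).
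\end{equation}

Let $\A=v\otimes v-\frac13|v|^2\mathrm{Id}$ and $\B=w(h-1)$, and let $\S$ be the space of functions of the form $w\cdot a(|w|)$ with $a$ vector valued. We try
\[
f_\eps\approx f_0+\eps f_1,\qquad g_\eps\approx\eps\vartheta(h-1)+\delta\big((u_0-j_0)\cdot w+\kappa H\big),
\]
where $f_0=u_0\cdot v$, $\vartheta=\vartheta(t,x)$, and $H\in\S$ is microscopic. Amp\`ere's law gives $j_0=\nabla\times B_0$. We abbreviate $G=-j_0\cdot w+\kappa_0H$. Momentum conservation gives $\C[v+\delta w]=0$, and we shall see that $\C^e[G]\to-\beta G$.

\subsubsection{The electron equation}
Since $\Lambda\kappa=\delta^{-2}$, the coefficient of $\delta^{-1}$ is
\begin{equation}\label{order-e}
\B\cdot\nabla\vartheta+E_0\cdot w-(w\times B_0)\cdot\nabla_w(u_0\cdot w+G)+LH+\beta G=0 .
\end{equation}
Its component along $w$ is the generalized Ohm's law
\begin{equation}\label{Ohm0}
E_0+(u_0-j_0)\times B_0=-\av{\beta wG}=\eta j_0-\kappa_0\av{\beta wH}.
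\end{equation}
The transport term $\eps^{-1}w\cdot\nabla_x(u_0\cdot w+G)$ must be orthogonal to $1$ and $h$. This requires $\div u_0=0$ and a divergence-free heat flux. Together with the microscopic part of \eqref{order-e}, we obtain the problem which defines $H$ and $\vartheta$:
\begin{equation}\label{cell}
\mathfrak L_{B_0}H=P^\perp(\beta w)\cdot j_0-\B\cdot\nabla\vartheta,\qquad \div\av{\B H}=0,\qquad\int_{\T}\vartheta\d x=0,
\end{equation}
where
\[
\mathfrak L_BH=LH+\kappa_0P^\perp(\beta H)-\kappa_0(w\times B)\cdot\nabla_wH .
\]

\subsubsection{The ion equation}
At order $\eps^{-1}$ we find $v\cdot\nabla_xf_0+Lf_1=\Gamma(f_0,f_0)$. As in \cite{BGL}, this is solved by
\[
f_1=p_0+\tfrac13|u_0|^2+\tfrac12\A:u_0\otimes u_0-\widehat\A:\nabla u_0,\qquad L\widehat\A=\A,\quad P\widehat\A=0 .
\]
The function $f_1$ is even in $v$. With $\mu=\frac1{10}\av{\A:\widehat\A}$ it satisfies
\begin{equation}\label{stress}
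\av{v\,(v\cdot\nabla_xf_1)}=u_0\cdot\nabla u_0-\mu\Delta u_0+\nabla p_0 .
\end{equation}
At order one the ions feel the Lorentz force $E_0+u_0\times B_0$ and the friction $\av{\beta wG}$. By \eqref{Ohm0} their sum is $j_0\times B_0$. This gives the momentum equation of \eqref{HMHD}.

\subsection{Truncation of Hilbert expansion}

For $\gamma=1$ the coefficient $\beta$ is not smooth at $w=0$, so we regularize $H$. Let $\chi_\delta$ be a radial, compactly supported mollifier in $w$ at scale $\delta$, and set
\begin{gather*}
H_\delta=M^{-1/2}\big(\chi_\delta*(M^{1/2}H)\big),\qquad G_\delta=-j_0\cdot w+\kappa H_\delta,\\
U_a=(f_a,g_a)=\big(f_0+\eps f_1,\ \eps\vartheta(h-1)+\delta(u_0\cdot w+G_\delta)\big).
\end{gather*}
With $\bar\theta(t)$ the mean of $\theta(g_\eps)$, we also introduce the corrector
\[
U_c=(0,g_c),\qquad g_c=\tfrac\eps2\,\bar\theta^2P^\perp(h^2),\qquad\text{so that}\quad Lg_c=\eps\bar\theta^2\Gamma(h,h).
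\]
The remainder $(U,E,B)$, with $U=(f,g)$, is defined by
\begin{equation}\label{ansatz}
U_\eps=U_a+U_c+U,\qquad E_\eps=E_0+E,\qquad B_\eps=B_0+B .
\end{equation}
Since $\theta(g_a)=\eps\vartheta$ and $\theta(g_c)=0$, the number $\bar\theta$ is also the mean of $\theta(g)$. Put
\[
\se=\eps E_\eps,\qquad\sfb=B_\eps,\qquad\K=\q(\se\cdot Y-\sfb\cdot\Omega).
\]
The remainder system is
\begin{equation}\label{Rem}
\left\{\begin{aligned}
&\p_tU+\TT U-E\cdot\Xi+\K U+\LL U=\RR,\\
&\eps^2\p_tE-\nabla\times B=-\av{\Xi,U}+\eps r,\qquad\p_tB+\nabla\times E=0,
\end{aligned}\right.
\end{equation}
where $r=-\eps\p_tE_0+\eps^{-1}\kappa\av{wH_\delta}$ and
\begin{align*}
\RR&=-\RR_a-\q(\eps E\cdot Y-B\cdot\Omega)U_a+\RR_c+\RR_n,\\
\RR_a&=\p_tU_a+\TT U_a-E_0\cdot\Xi+\q(\eps E_0\cdot Y-B_0\cdot\Omega)U_a+\LL U_a-\NN(U_a,U_a),\\
\RR_c&=-\p_tU_c-\K U_c+\delta^{-2}\C[g_c],\\
\RR_n&=\NN(U_\eps,U_\eps)-\NN(U_a,U_a)-\big(0,\eps\Lambda\bar\theta^2\Gamma(h,h)\big).
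\end{align*}
From now on nothing is formal: \eqref{Rem} is equivalent to the evolution equations in \eqref{VMB}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Estimates on collision operators}

The following facts about hard spheres are classical \cite{BGL,Glassey,Guo03}. The operator $L$ is symmetric, $\ker L=\mathrm{span}\{1,v,|v|^2\}$, and $\av{Lf,f}\sim|f^\perp|_\nu^2$. The sum $\Gamma(f,g)+\Gamma(g,f)$ is microscopic, and $\Gamma(f,f)=\frac12L(f^2)$ for $f\in\ker L$. The weak form of $Q$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{tri}
|\av{\Gamma(f,g),\varphi}|\lesssim(|f|_\nu|g|_2+|f|_2|g|_\nu)|\varphi|_\nu,\qquad
|\nu^k\Gamma(f,g)|_2\lesssim|\nu^{k+1}f|_2|\nu^{k+1}g|_2 .
\end{equation}

Moreover $L=\nu-K$, where $\nu$ is smooth with bounded derivatives. By Hilbert's formula, $M^{1/2}KM^{-1/2}\varphi(v)=\int k(v,y)\varphi(v+y)\d y$ with
\[
k(v,y)=\frac{c_1}{|y|}\exp\Big(-\frac{|y|^2}8-\frac18\Big(\frac{2v\cdot y}{|y|}+|y|\Big)^2\Big)-c_2|y|\exp\Big(-\frac{|v|^2+|v+y|^2}4\Big).
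\]
Thus $|\p_v^\alpha k|+|y|\nu(v)^{-1}|\nabla_y\p_v^\alpha k|\lesssim|y|^{-1}e^{-|y|^2/10}$. Young's inequality shows that $K$ is bounded on each $L^2(\nu^kM)$. One integration by parts in $y$ shows that
\begin{equation}\label{Ksmooth}
K:\W^s\to\W^{s+1}.
\end{equation}
Iterating $\widehat\A=\nu^{-1}(K\widehat\A+\A)$, we find that $\widehat\A\in\W^s$ for all $s$.

For functions of $(v,w)$, let $\tilde Z$ be the sum of the two components of $Z$. Thus $\tilde Z(fg)=(Zf)g+f(Zg)$.

\begin{lemma}\label{Lm-Z}
\begin{enumerate}
\item $Z\Gamma(f,g)=\Gamma(Zf,g)+\Gamma(f,Zg)$ for either species, and $Z\C[\Phi]=\C[\tilde Z\Phi]$.
\item $[Y_k,Y_l]=0$, $[\Omega_k,Y_l]=-\epsilon_{kln}Y_n$ and $[\Omega_k,\Omega_l]=-\epsilon_{kln}\Omega_n$. Each $\Omega_k$ is skew, commutes with $P$, annihilates radial functions, and is bounded on $\S$ in any rotation-invariant Hilbert norm.
\item $Z$ maps microscopic functions to microscopic functions, and $|P_0Zg|_2\lesssim\delta|m(g)|$.
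\item $\av{Y_kf,f}=-\frac12\av{v_kf^2}$ and $\av{Y_kg,g}=-\frac\delta2\av{w_kg^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $b$ and the rule \eqref{coll} are compatible with the translations $(v,w)\mapsto(v+a,w+\delta a)$ and with simultaneous rotations of $v,w,\omega$. The same holds for $Q$. Since $M(\p_{v_k}-v_k)f=\p_{v_k}(Mf)$, differentiating these symmetries gives (1). Part (2) is a direct computation; for the last claim note that $\Omega_k(w\cdot a(|w|))=w\cdot(a(|w|)\times e_k)$. Parts (3) and (4) hold because the adjoint of $Y_k$ is $-(\p_{v_k},\delta\p_{w_k})$, which preserves $\ker L$, and $\nabla_wh=w$.
\end{proof}

Define the seminorm
\[
\jp{\Phi}^2=\frac12\iiint b\,|\Phi'-\Phi|^2M(v)M(w)\d\omega\d v\d w .
\]

\begin{lemma}\label{Lm-C}
For $V=(\varphi,\psi)$ one has $\av{\C[\varphi+\psi],V}=-\jp{\varphi+\psi}^2$ and $|\av{\C[\Phi],V}|\le\jp\Phi\,\jp{\varphi+\psi}$. For $0<\delta\le1$,
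\begin{align}
\jp{fg}&\lesssim|f|_2|g|_\nu+\delta^{1/2}|f|_\nu|g|_2,\label{C1}\\
\jp{f|w|^2}&\lesssim\delta^{1/2}|f|_\nu+\delta^{-1/2}\jp f.\label{C2}
\end{align}
If $f(v)$ ranges over a bounded subset of $\W^{|I|+1}$ and $\pi$ is a fixed polynomial in $|w|^2$, then
\begin{equation}\label{C3}
\jp{\tilde Z^I(f\pi)}\lesssim\delta .
\end{equation}
If $G(w)$ ranges over a bounded subset of $\W^1$ and $p(v)$ is a fixed polynomial, then
\begin{equation}\label{C4}
\C[pG]=(0,-\av pL_0G)+O(\delta)\quad\text{in }L^2(M)^2 .
\end{equation}
Here $L_0G=\int|w\cdot\omega|^\gamma\big(G(w)-G(w-2(w\cdot\omega)\omega)\big)\d\omega$, which equals $\beta G$ for $G\in\S$.
\end{lemma}

\begin{proof}
For fixed $\omega$, the map $O_\delta:(v,w)\mapsto(v',w')$ is the reflection of $\mathbb R^6$ with normal $(-\delta\omega,\omega)$. It preserves $b$ and $M(v)M(w)$. This gives the first two claims, and also \eqref{C1}, because $b\lesssim\nu(w)+\delta\nu(v)$.

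For \eqref{C2}, put $s=\min(|w|^2,|w'|^2)$ and write
\[
f'|w'|^2-f|w|^2=f'(|w'|^2-s)-f(|w|^2-s)+s(f'-f).
\]
Since $\big||w'|-|w|\big|\lesssim\delta(|v|+|w|)$, we have $0\le|w|^2-s\lesssim\nu(w)^2\min(1,\delta\nu(v))$. Hence $b(|w|^2-s)^2\lesssim\delta\nu(v)\nu(w)^5$. By symmetry, the first two terms contribute $O(\delta^{1/2}|f|_\nu)$. For the third, use
\[
s^2|f'-f|^2\le\delta^{-1}|f'-f|^2+2\delta\big(|w'|^8f'^2+|w|^8f^2\big).
\]

Each $O_\tau$ with $0\le\tau\le\delta$ is orthogonal, and $|\p_\tau O_\tau|\lesssim1$. Integrating in $\tau$, we get $\Phi\circ O_\delta-\Phi\circ O_0=O(\delta)$ in $\W^0(\mathbb R^6)$, uniformly in $\omega$, for $\Phi$ bounded in $\W^1(\mathbb R^6)$. Now $\tilde Z^I(f\pi)=(Z^If)\pi+O(\delta)$ in $\W^0$, and $(Z^If)\pi$ is invariant under $O_0$. This proves \eqref{C3}.

Since also $|b-|w\cdot\omega|^\gamma|\le\delta|v|$, we may set $\delta=0$ in $\C[pG]$ with an error $O(\delta)$, which is \eqref{C4}. The last claim follows from
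\begin{equation}\label{beta}
2\int_{\mathbb S^2}|z\cdot\omega|^\gamma(z\cdot\omega)\,\omega\d\omega=\beta(z)z.\qedhere
\end{equation}
\end{proof}

\subsection{The limit system and local solutions}

\begin{lemma}\label{Lm-limit}
For smooth $B_0$, problem \eqref{cell} has a unique solution $(H,\vartheta)$ with $H\in\S$ microscopic and $|H|_\nu<\infty$. It is smooth in $(t,x)$, with $H$ taking values in $\W^1$. For smooth divergence-free data, \eqref{HMHD} has a smooth solution on some interval $[0,T]$.
\end{lemma}

The proof is in Appendix \ref{App-A}. It follows that $H_\delta\in\S$, that $H_\delta-H=O(\delta)$ in $\W^0$, and that $\p_w^\alpha H_\delta=O(\delta^{1-|\alpha|})$ in $\W^0$ for $|\alpha|\ge1$. By Lemma \ref{Lm-Z}(2) we may reorder any $Z^I$ so that the rotations act first. Therefore
\begin{equation}\label{Hd}
Z^IH_\delta=O(1)\ \text{in }\W^1,\qquad Z^IH_\delta=O(\delta)\ \text{in }\W^0\ \text{ if $Z^I$ contains a $Y$}.
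\end{equation}
The same bounds hold for $G_\delta$, and for all derivatives in $(t,x)$.

\begin{lemma}\label{Lm-local}
Given $N>0$, let $\eps^2\le\delta$ with $\delta$ small enough in terms of $N$. Suppose that $\nn{U_\eps^\IN}+\|(\eps E_\eps^\IN,B_\eps^\IN)\|_{H^3}\le N$. Then there is a unique solution in the class of Theorem \ref{Main}, on a time interval depending only on $\eps$, $\delta$ and $N$. It preserves the divergence constraints and the nonnegativity of $(F^i,F^e)$.
\end{lemma}

The proof is in Appendix \ref{App-B}.

\section{Uniform Bounds for Remainder System: Proof of Main Theorem}\label{Sec:Uniform}

\subsection{The kinetic Ohm's law and the dissipation}

For $V=(\varphi,\psi)$ define
\[
|V|_+^2=\eps^{-2}|\varphi|_\nu^2+\Lambda|\psi|_\nu^2+\delta^{-2}\jp\varphi^2,\qquad
|V|_D^2=|V|_2^2+|V^\perp|_+^2+\delta^{-2}|m(\psi)|^2 .
\]
Let $|\cdot|_*$ be the norm dual to $|\cdot|_D$. By \eqref{C3} and $\Lambda\ge\delta^{-2}$,
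\begin{equation}\label{norms}
|PV|_++|V|_D\lesssim|V|_+,\qquad|\psi^\sharp|_\nu\lesssim\delta|V|_D,\qquad|\av{\Xi,V}|\lesssim|V|_D .
\end{equation}

\begin{lemma}\label{Lm-Ohm}
We have $\av{\LL V,V}+|V|_2^2\sim|V|_D^2$. Moreover
\begin{equation}\label{dual0}
|\LL V|_*\lesssim|V|_D,\qquad|\C[\Phi]|_*\lesssim\delta\jp\Phi,\qquad|\q ZV|_*\lesssim|V|_D+|ZV^\perp|_+,
\end{equation}
and, for functions depending also on $x$,
\begin{equation}\label{dual}
\nn V_*\lesssim\nn{P\varphi}+\eps\nn\varphi+\nn{P_0\psi}+\delta\|m(\psi)\|_{H^3}+\eps\delta^{1/2}\nn\psi .
\end{equation}
\end{lemma}

The energy of the remainder is $\EE=\nn U^2+\|(\eps E,B)\|_{H^3}^2$. We estimate it in blocks. In the following formulas $\theta=\theta(g)$, and the sums run over $|\alpha|=k$ and $|I|=l$:
\begin{align*}
\mathcal E_{k,0}&=\sum\|\p^\alpha(U,\eps E,B)\|^2,&\mathcal D_{k,0}&=\sum\|\p^\alpha U\|_D^2,&&0\le k\le3,\\
\mathcal E_{k,\frac12}&=\eps\sum\int\av{\B\,\p^\alpha g}\cdot\nabla\p^\alpha\theta\d x,&\mathcal D_{k,\frac12}&=\delta^{-1}\sum\|\nabla\p^\alpha\theta\|^2,&&0\le k\le2,\\
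\mathcal E_{k,l}&=\sum\|\p^\alpha Z^IU^\perp\|^2,&\mathcal D_{k,l}&=\sum\|\p^\alpha Z^IU^\perp\|_+^2,&&1\le l\le3-k.
\end{align*}
Let $\DD=\DD(U)$ be the sum of all the $\mathcal D_{k,l}$. Order the pairs $(k,l)$ lexicographically, and let $\mathcal D_{<(k,l)}$ be the sum of the blocks that come strictly before $(k,l)$. Finally put
\[
\mathcal X=\EE+(\delta^{1/2}+\|\se\|_{H^3})\DD+\nn\RR_*^2+\|r\|_{H^3}^2 .
\]
In the next four lemmas we assume $\eps^2\le\delta\le1$ and $\EE\le1$. Then $\se$ and $\sfb$ are bounded in $H^3$. Constants may depend on $(u_0,B_0)$.

\subsection{Pure spatial derivative estimates}

\begin{lemma}\label{Lm-x}
For $k\le3$, $\ \frac{\mathrm d}{\mathrm dt}\mathcal E_{k,0}+c\mathcal D_{k,0}\le C(\mathcal D_{<(k,0)}+\mathcal X)$.
\end{lemma}

The next estimate expresses the heat conduction of the electrons.

\begin{lemma}\label{Lm-heat}
For $k\le2$, $\ \frac{\mathrm d}{\mathrm dt}\mathcal E_{k,\frac12}+c\mathcal D_{k,\frac12}\le C(\mathcal D_{<(k,\frac12)}+\mathcal X)$.
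\end{lemma}

\subsection{Estimates on the mixed derivatives}

\begin{lemma}\label{Lm-mixed}
For $l\ge1$ and $k+l\le3$, $\ \frac{\mathrm d}{\mathrm dt}\mathcal E_{k,l}+c\mathcal D_{k,l}\le C(\mathcal D_{<(k,l)}+\mathcal X)$.
\end{lemma}

\subsection{Estimates on the source terms}

\begin{lemma}\label{Lm-source}
We have $\nn\RR_*+\|r\|_{H^3}\lesssim\delta^{1/2}+|\kappa-\kappa_0|+\EE^{1/2}+(\delta^{1/2}+\EE^{1/2})\DD^{1/2}$.
\end{lemma}

\subsection{Closing the energy bounds: proof of Theorem \ref{Main}}

\begin{proposition}\label{Prop}
There are $\lambda_1\in(0,1]$ and a functional $\mathfrak E\sim\EE$ such that, as long as $\delta+\EE\le\lambda_1^2$,
\[
\tfrac{\mathrm d}{\mathrm dt}\mathfrak E+c\DD\le C\big(\mathfrak E+\delta+|\kappa-\kappa_0|^2\big).
\]
\end{proposition}

\begin{proof}
Multiply the inequalities of Lemmas \ref{Lm-x}--\ref{Lm-mixed} by positive constants $c_{k,l}$ and add them. If these constants decrease fast enough along the lexicographic order, every $\mathcal D_{<(k,l)}$ is absorbed by the earlier blocks. The choice does not depend on $\eps$ or $\delta$. Thus $\mathfrak E=\sum c_{k,l}\mathcal E_{k,l}$ satisfies $\frac{\mathrm d}{\mathrm dt}\mathfrak E+c\DD\le C\mathcal X$.

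Since $|Z^IPU|_2\lesssim|U|_2$ and $|\mathcal E_{k,\frac12}|\lesssim\eps\EE$, we have $\mathfrak E\sim\EE$ for small $\lambda_1$. Lemma \ref{Lm-source} and $\|\se\|_{H^3}\lesssim\eps+\EE^{1/2}$ give
\[
\mathcal X\lesssim\EE+\delta+|\kappa-\kappa_0|^2+\lambda_1\DD .
\]
The last term is absorbed when $\lambda_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
While $\bar\theta$ is bounded, we have
\begin{equation}\label{close}
\nn{U_a+U_c-(u_0\cdot v,0)}+\|\eps E_0\|_{H^3}\lesssim\delta^{1/2}.
\end{equation}
Hence $\EE(0)\lesssim\lambda^2$. Take the solution of Lemma \ref{Lm-local}, and let $[0,T_*)\subset[0,T]$ be the largest interval on which it exists and $\delta+\EE<\lambda_1^2$. Proposition \ref{Prop} and Gronwall's inequality yield
\[
\sup_{t<T_*}\EE(t)+\int_0^{T_*}\DD\d t\le C\lambda^2,
\]
with $C$ independent of $T_*$. For small $\lambda_0$ this gives $\delta+\EE\le\lambda_1^2/2$. The solution can then be continued by Lemma \ref{Lm-local}, so by continuity it exists on $[0,T]$ with the same bound.

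Now \eqref{main1} follows from \eqref{close}. For \eqref{main2}, note that $f_1$ and $g_c$ are even, so that
\[
j_\eps-j_0=\av{\Xi,U}-\kappa\av{wH_\delta},\qquad\delta^{-1}g_\eps^{\rm odd}=u_0\cdot w+G_\delta+\delta^{-1}g^{\rm odd}.
\]
We conclude by \eqref{norms} and $H_\delta-H=O(\delta)$.
\end{proof}

\section{Detailed Proofs of Lemmas}\label{Sec:Proofs}

We use repeatedly the following consequences of Sobolev's embedding. For a scalar $a(x)$ and a function $W(x)$ with values in any Hilbert space,
\begin{equation}\label{Sob}
\|aW\|_{H^k}\lesssim\|a\|_{H^3}\|W\|_{H^k},\qquad\|[\p^\alpha,a]W\|_{L^2}\lesssim\|a\|_{H^3}\|W\|_{H^{k-1}},\qquad|\alpha|=k\le3 .
\end{equation}
In a bilinear term carrying at most three operators $\p_x$ or $Z$, one factor carries at most one. That factor is estimated in $L^\infty_x$ through $H^2_x$.

\subsection{The kinetic Ohm's law: proof of Lemma \ref{Lm-Ohm}}

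By Lemma \ref{Lm-C},
\begin{equation}\label{form}
\av{\LL V,V}\sim\eps^{-2}|\varphi^\perp|_\nu^2+\Lambda|\psi^\perp|_\nu^2+\delta^{-2}\jp{\varphi+\psi}^2 .
\end{equation}
We compute the momentum received by the electrons. By \eqref{coll} and \eqref{beta},
\[
\av{w\,\C^e[\varphi+\psi]}=-\frac1{1+\delta^2}\iint(\varphi+\psi)\beta(z)z\,M(v)M(w)\d v\d w=-\av{\beta w\psi}+O(\delta|V|_2),
\]
since $|\beta(z)z-\beta(w)w|\lesssim\delta\nu(v)^2\nu(w)$ and $\beta(w)w$ is odd. As $\av{\beta wP\psi}=\eta m(\psi)$, this is the kinetic Ohm's law
\begin{equation}\label{kinOhm}
\eta\,\frac{m(\psi)}\delta=-\frac1\delta\av{w\,\C^e[\varphi+\psi]}-\frac1\delta\av{\beta w\psi^\perp}+O(|V|_2).
\end{equation}
The first term on the right is $O(\delta^{-1}\jp{\varphi+\psi})$. Hence $\delta^{-2}|m(\psi)|^2\lesssim\av{\LL V,V}+|V|_2^2$. Next, \eqref{C1} and \eqref{C3} give
\[
\big|\jp{\varphi+\psi}-\jp{\varphi^\perp}\big|\le\jp{P\varphi}+\jp{P_0\psi}+\jp{\psi^\sharp}\lesssim\delta|V|_2+|m(\psi)|+|\psi^\perp|_\nu .
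\]
With \eqref{form}, this proves the equivalence of norms and the bound $\jp{\varphi+\psi}\lesssim\delta|V|_D$. The first two estimates in \eqref{dual0} follow by Cauchy-Schwarz.

The definition of $|\cdot|_D$ and $\Lambda^{-1/2}=\eps\delta^{1/2}\le\delta$ give
\[
|V|_*\lesssim|P\varphi|_2+\eps|\varphi|_2+|P_0\psi|_2+\delta|m(\psi)|+\eps\delta^{1/2}|\psi|_2 .
\]
Apply this to $\q ZV$. We have $|P_0Z\psi|_2\lesssim\delta|m(\psi)|$ and $|Z\psi|_2\lesssim\delta|\psi|_2+|m(\psi)|+|Z\psi^\perp|_2$, which proves the third estimate in \eqref{dual0}.

To get \eqref{dual}, apply the same inequality to $\p^\alpha Z^IV$ and split $V=PV+V^\perp$. The function $Z^IV^\perp$ is microscopic. The function $Z^I(m\cdot w)$ is either linear in $w$ and $O(|m|)$, or it is $O(\delta|m|)$. \qed

\subsection{Spatial derivatives: proof of Lemma \ref{Lm-x}}

Apply $\p^\alpha$ to \eqref{Rem} and pair the equations with $V=\p^\alpha U=(\varphi,\psi)$, $\p^\alpha E$ and $\p^\alpha B$. The operators $\TT$ and $\q\,\sfb\cdot\Omega$ are skew. The term with $E\cdot\Xi$ cancels against the current in Amp\`ere's law. By Lemma \ref{Lm-Z}(4), and because $P_0\psi$ is even,
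\begin{equation}\label{topE}
|\av{\q\,\se\cdot YV,V}|\lesssim|\se|\big(|\varphi|_\nu^2+\delta^{-1}|\psi|_\nu|\psi^\sharp|_\nu\big)\lesssim|\se|\,|V|_D^2 .
\end{equation}
By \eqref{Sob} and \eqref{dual0},
\[
\|[\p^\alpha,\K]U\|_*\lesssim\sum_{|\alpha'|<k}\sum_Z\big(\|\p^{\alpha'}U\|_D+\|\p^{\alpha'}ZU^\perp\|_+\big)\lesssim\mathcal D_{<(k,0)}^{1/2}.
\]
The sources contribute at most $\nn\RR_*\|V\|_D+\|r\|_{H^3}\|\eps E\|_{H^3}$. Lemma \ref{Lm-Ohm} and Young's inequality finish the proof. \qed

\subsection{Electron heat conduction: proof of Lemma \ref{Lm-heat}}

Let $|\alpha|=k\le2$ and $d=\delta^{-1/2}\|\nabla\p^\alpha\theta\|$. Pair $\p^\alpha$ of the kinetic equation with $V=(0,\eps\B\cdot\nabla\p^\alpha\theta)$. This function is microscopic, so $E\cdot\Xi$ drops out, and $\|V\|_+\lesssim d$.

Since $\av{\B\,(w\cdot\nabla_xPg)}=\frac52\nabla\theta$, the fluid part of the transport term gives $\frac52d^2$. Its microscopic part is bounded by
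\[
C\delta^{-1}\|\nabla\p^\alpha g^\perp\|\,\|\nabla\p^\alpha\theta\|\lesssim\eps\DD .
\]
The terms with $\LL$ and $\RR$ are bounded by $C(\mathcal D_{k,0}^{1/2}+\nn\RR_*)d$. In the term with $\K$ we move the velocity derivative onto $\B$. As $\Omega\B$ is microscopic, this term is at most
\[
C\eps\big(\delta^{-2}\|g^\perp\|_{H^k_xL^2(M)}+\delta^{-1}\nn g\big)\|\nabla\p^\alpha\theta\|\lesssim\big(\mathcal D_{<(k,\frac12)}^{1/2}+\EE^{1/2}\big)d .
\]

It remains to treat the time derivative. It equals the derivative of the corresponding term of $\mathcal E_{k,\frac12}$, plus $\eps\int\div\av{\B\,\p^\alpha g}\,\p_t\p^\alpha\theta\d x$. Pair \eqref{Rem} with $(0,h)$, whose $D$-norm is bounded. The transport term only sees $g^\sharp$, and the force term is a multiple of $\delta^{-1}\se\cdot m(g)$. Therefore
\[
\|\p_t\p^\alpha\theta\|\lesssim\eps^{-1}\DD^{1/2}+\nn\RR_* .
\]
Since $\|\div\av{\B\,\p^\alpha g}\|\lesssim\eps\delta^{1/2}\DD^{1/2}$, the extra term is $O(\mathcal X)$. We conclude by Young's inequality. \qed

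\subsection{Mixed derivatives: proof of Lemma \ref{Lm-mixed}}

We have $P^\perp\Xi=0$ and, by Lemma \ref{Lm-Z}(3), $P\K U^\perp=0$. Thus
\begin{equation}\label{micro}
(\p_t+\TT+\K+\LL)U^\perp=\RR-\LL PU-P^\perp(\TT+\K)PU-P(\RR-\LL U-\TT U^\perp).
\end{equation}
Apply $\p^\alpha Z^I$, pair with $V=\p^\alpha Z^IU^\perp$, and sum over $|\alpha|=k$ and $|I|=l$. Since $V$ is microscopic, $\av{\LL V,V}+|V|_2^2\gtrsim|V|_+^2$. We estimate the other terms in turn.

\smallskip\noindent\textbf{Transport.} The operator $\TT$ is skew. Its coefficients are $\eps$ times the weights $\eps^{-2}$ and $\Lambda$ in $|\cdot|_+^2$, so
\begin{equation}\label{Tsmall}
|\av{\TT W,V}|\lesssim\eps|\nabla_xW|_+|V|_+ .
\end{equation}
The commutator $[Z^I,\TT]$ is a sum of terms $\mathrm{diag}(\eps^{-1},\eps\Lambda)\,p\,\p_xZ^J$, where $|J|<l$ and $p$ is affine in velocity with bounded coefficients. It contributes $O(\eps\DD)$ for the same reason.

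\smallskip\noindent\textbf{Lorentz force.} The term $\av{\K V,V}$ is handled by \eqref{topE}. For the commutators we use $|\av{\q W,V}|\lesssim|W|_+|V|_+$. If some $\p_x$ falls on $\se$ or $\sfb$, then \eqref{Sob} gives the bound $C\mathcal D_{<(k,l)}^{1/2}\|V\|_+$, since only the blocks $(k',l+1)$ with $k'<k$ occur. The commutator $[Z^I,\se\cdot Y]$ has order $l$ and contributes $O(\|\se\|_{H^3}\DD)$.

The commutator $[Z^I,\sfb\cdot\Omega]$ is not small. By Lemma \ref{Lm-Z}(2), however, it acts on the family $(\p^\alpha Z^IU^\perp)_{|I|=l}$ through a skew matrix in the index $I$. The form $\av{\q\,\cdot,\cdot}$ is symmetric, so its contribution vanishes after summation over $I$.

\smallskip\noindent\textbf{Collisions.} With $\mathbf 1=(1,1)$ we have $\eps\LL W=-\NN(\mathbf1,W)-\NN(W,\mathbf1)$. By Lemma \ref{Lm-Z}(1), $[Z^I,\LL]\p^\alpha U^\perp$ is a sum of terms
\[
-\eps^{-1}\big(\NN(Z^J\mathbf1,W)+\NN(W,Z^J\mathbf1)\big),\qquad W=(W^i,W^e)=\p^\alpha Z^{J'}U^\perp,\quad|J|\ge1,\quad|J'|<l .
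\]
Here $Z^J\mathbf1=(p(v),\delta\tilde p(w))$ for polynomials $p,\tilde p$ with bounded coefficients. By \eqref{C1},
\[
\delta^{-1}\jp{pW^e}+\delta^{-1}\jp{W^i\delta\tilde p}\lesssim\delta^{-1}|W^e|_\nu+|W^i|_\nu\lesssim|W|_+ .
\]
Together with \eqref{tri} and \eqref{dual0}, this bounds the contribution by $C\mathcal D_{<(k,l)}^{1/2}\|V\|_+$.

\smallskip\noindent\textbf{Fluid sources.} We have $\LL PU=-\delta^{-2}\C[Pf+P_0g+m\cdot w]$. By \eqref{C3} and \eqref{dual0},
\[
|Z^I\LL PU|_*\lesssim|U|_2+\delta^{-1}|m|\lesssim|U|_D .
\]
So this term contributes $C\mathcal D_{k,0}^{1/2}\|V\|_+$. The ion component of $P^\perp\TT PU$ is a polynomial of size $\eps^{-1}|\nabla_xf|_2$. The electron component is $(\eps\delta)^{-1}(\A(w):\nabla m+\B\cdot\nabla\theta)$. They contribute at most
\[
C\big(\EE^{1/2}+\delta^{-1/2}\|\nabla\p^\alpha(m,\theta)\|\big)\|V\|_+\lesssim\big(\EE^{1/2}+\delta^{1/2}\DD^{1/2}+\mathcal D_{k,\frac12}^{1/2}\big)\|V\|_+ .
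\]
The block $(k,\frac12)$ precedes $(k,l)$. Finally $P^\perp\K PU=P^\perp\q\,\se\cdot YPU$. Its two components are polynomials of size $|\se||U|_2$ and $\delta^{-1}|\se||U|_2$, and they contribute $C\EE^{1/2}\|V\|_+$.

\smallskip\noindent\textbf{Remaining terms.} The source $\RR$ contributes $C\nn\RR_*\|V\|_+$. In the last term of \eqref{micro}, we move $Z^IP$ onto $V$. The new test function satisfies $|P(Z^I)^*V|_+\lesssim|V|_+$, because it consists of polynomial moments of $V$. By \eqref{dual0} and \eqref{Tsmall}, the term is at most $C(\nn\RR_*+\mathcal D_{k,0}^{1/2}+\eps\DD^{1/2})\|V\|_+$.

Young's inequality completes the proof. \qed

\subsection{Source terms: proof of Lemma \ref{Lm-source}}

Since $\av{wH_\delta}=O(\delta)$ and $\kappa\delta=\eps^2$, we have $\|r\|_{H^3}\lesssim\eps$. From \eqref{Hd} and \eqref{C3},
\begin{equation}\label{Ua}
\nn{U_a}+\DD(U_a)\lesssim1,\qquad\nn{g_a}_\nu\lesssim\eps+\delta,\qquad\nn{Zg_a}\lesssim\delta,\qquad\nn{P_0Zg_a}\lesssim\delta^2 .
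\end{equation}
By \eqref{dual} it follows that $\nn{\q ZU_a}_*\lesssim1$. So the second term of $\RR$ is $O(\EE^{1/2})$.

\smallskip\noindent\textbf{Step 1. The error of the expansion.} The ion terms of order $\eps^{-1}$ cancel by the choice of $f_1$. Hence $\RR_a=(\varphi_a,\delta^{-1}\psi_a)+\RR_a'$, with
\begin{align*}
\varphi_a={}&(\p_tu_0-E_0-u_0\times B_0)\cdot v+v\cdot\nabla_xf_1-\Gamma(f_0,f_1)-\Gamma(f_1,f_0)-\delta^{-1}\C^i[G_\delta],\\
\psi_a={}&\B\cdot\nabla\vartheta+E_0\cdot w-(w\times B_0)\cdot\nabla_w(u_0\cdot w+G_\delta)+LH_\delta-\C^e[G_\delta],\\
\RR_a'={}&\big(\eps(\p_tf_1-B_0\cdot\Omega f_1-\Gamma(f_1,f_1)),\ \p_tg_a\big)+\eps\q E_0\cdot YU_a-\eps\delta^{-2}\C[f_1+\vartheta(h-1)+f_ag_a]\\
&-\big(0,\eps\Lambda\Gamma(g_a,g_a)\big)+\big(0,\eps^{-1}w\cdot\nabla_x(u_0\cdot w+G_\delta)\big).
\end{align*}
The function $Z^I\C[G_\delta]$ is a sum of terms $\C[p\,Z^JG_\delta]$, where $p(v)=Z^{J'}1$ has mean zero unless $J'$ is empty. By \eqref{C4} and \eqref{Hd}, its ion component is always $O(\delta)$. Its electron component is $O(\delta)$ whenever $Z^I$ contains a $Y$.

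The function $\psi_a$ lies in $\S$, by rotation invariance, so $P_0\psi_a=0$. Comparing with \eqref{order-e}, and using \eqref{C4} and $H_\delta-H=O(\delta)$, we get $|\p^\alpha\psi_a|_2\lesssim\delta+|\kappa-\kappa_0|$. Rotations preserve this bound. If $Z^I$ contains a $Y$, each term of $\p^\alpha Z^I\psi_a$ is $O(\delta)$ separately. For $LH_\delta$ this follows from the Leibniz rule, \eqref{tri} and \eqref{Hd}. Thus $\nn{\psi_a}\lesssim\delta+|\kappa-\kappa_0|$.

The function $\varphi_a$ is odd in $v$, and $\nn{\varphi_a}\lesssim1$. By conservation of momentum,
\[
\delta^{-1}\av{v\,\C^i[G_\delta]}=-\av{w\,\C^e[G_\delta]}=\av{\beta wG}+O(\delta+|\kappa-\kappa_0|).
\]
So \eqref{stress}, \eqref{Ohm0} and the momentum equation of \eqref{HMHD} give $\nn{P\varphi_a}\lesssim\delta+|\kappa-\kappa_0|$. By \eqref{dual},
\[
\nn{(\varphi_a,\delta^{-1}\psi_a)}_*\lesssim\eps+\delta+|\kappa-\kappa_0|.
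\]

We now bound the five terms of $\RR_a'$ in $\nn\cdot_*$. The first two are $O(\eps+\delta)$. In the third, the argument of $\C$ is a sum of functions covered by \eqref{C3} and of $\delta f_a(u_0\cdot w+G_\delta)$. By \eqref{dual0}, this term is $O(\eps)$. The fourth is microscopic and is $O(\delta^{-1/2}(\eps+\delta)^2)=O(\delta^{1/2})$. The fifth is even in $w$. Because $\div(u_0-j_0)=0$, $\av{wH}=0$ and $\div\av{\B H}=0$, its $P_0$ component is $O(\kappa\delta/\eps)=O(\eps)$. By \eqref{dual} it is $O(\delta^{1/2})$. In total,
\[
\nn{\RR_a}_*\lesssim\delta^{1/2}+|\kappa-\kappa_0| .
\]

\smallskip\noindent\textbf{Step 2. The corrector.} We have $|\bar\theta|\lesssim\EE^{1/2}\le1$. Pair \eqref{Ueq} with $(0,h)$ and integrate in $x$. Only the nonlinear electric term and the term with $\C$ survive. Since $h'-h=O(\delta)$ in $\W^0$, we get $|\frac{\mathrm d}{\mathrm dt}\bar\theta|\lesssim\delta^{-1}$.

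Both $\p_tU_c$ and $\K U_c=\q\,\se\cdot YU_c$ are microscopic, of size $O(\eps\delta^{-1}|\bar\theta|)$, and have no ion component. We apply \eqref{dual} to them, and \eqref{C3} and \eqref{dual0} to $\C[g_c]$. This gives $\nn{\RR_c}_*\lesssim\eps|\bar\theta|$.

Moreover, by \eqref{tri}, \eqref{C1} and \eqref{dual0}, any $W$ satisfies
\begin{equation}\label{NUc}
\nn{\NN(U_c,W)+\NN(W,U_c)}_*\lesssim(\delta^{-1/2}+\eps\delta^{-1})\,\eps\bar\theta^2\nn W_\nu\lesssim\bar\theta^2\nn W_\nu .
\end{equation}

\smallskip\noindent\textbf{Step 3. A bilinear estimate.} Let $V_n=(\varphi_n,\psi_n)$ for $n=1,2$. Write $\DD_n=\DD(V_n)$, and let $\bar\theta_n$ be the mean of $\theta(\psi_n)$. We claim that
\begin{multline}\label{bil}
\nn{\NN(V_1,V_2)+\NN(V_2,V_1)-\big(0,2\eps\Lambda\bar\theta_1\bar\theta_2\Gamma(h,h)\big)}_*\\
\lesssim\nn{V_1}\,\nn{V_2}+(\eps\nn{V_1}+\nn{\psi_1})\DD_2^{1/2}+(\eps\nn{V_2}+\nn{\psi_2})\DD_1^{1/2}.
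\end{multline}

The ion-ion term is microscopic. By \eqref{tri} it is bounded by $C(\nn{\varphi_1}_\nu\nn{\varphi_2}+\nn{\varphi_1}\,\nn{\varphi_2}_\nu)$, and $\nn{\varphi_n}_\nu\lesssim\nn{V_n}+\eps\DD_n^{1/2}$.

The electron-electron term obeys the same bound with the extra factor $\eps\Lambda^{1/2}=\delta^{-1/2}$. Split $\psi_n=\rho_n+\bar\theta_nh+\psi_n^\circ$. Poincar\'e's inequality gives $\delta^{-1/2}\nn{\psi_n^\circ}_\nu\lesssim\DD_n^{1/2}$. Also $\nn{\psi_n^\circ}+\nn{\psi_n-\psi_n^\circ}_\nu\lesssim\nn{\psi_n}$. So all products containing some $\psi_n^\circ$ are bounded by $C(\nn{\psi_1}\DD_2^{1/2}+\nn{\psi_2}\DD_1^{1/2})$. Since $\Gamma(1,1)=0$ and $Lh=0$, the other products sum to the term subtracted in \eqref{bil}.

For the ion-electron term, by \eqref{dual0} and symmetry, we must bound $\eps\delta^{-1}\jp{\varphi\psi}$ in $L^2_x$, where $\varphi=\p^\alpha Z^J\varphi_1$ and $\psi=\p^{\alpha'}Z^{J'}\psi_2$. By \eqref{C1} and $\eps\le\delta^{1/2}$,
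\[
\eps\delta^{-1}\jp{\varphi\psi}\lesssim\eps|\varphi|_2\,\delta^{-1}|\psi|_\nu+|\varphi|_\nu|\psi|_2 .
\]
If $J'$ is not empty, $\delta^{-1}|\psi|_\nu$ is controlled by $\DD_2^{1/2}$, because $Z^{J'}P_0=O(\delta)$. The inequality then suffices. If $J'$ is empty, it applies to $\psi^\sharp$. For the part $P_0\psi$, \eqref{C2} gives
\[
\eps\delta^{-1}\jp{\varphi P_0\psi}\lesssim|\psi|_2\big(|\varphi|_\nu+\delta^{-1}\jp\varphi\big).
\]
The last factor is controlled by $\DD_1^{1/2}$, using \eqref{C3} for the fluid part of $\varphi_1$. This proves \eqref{bil}.

\smallskip\noindent\textbf{Step 4. Conclusion.} Expand $\RR_n$ by bilinearity. Apply \eqref{bil} to the pairs $(U_a,U)$ and $(U,U)$, recalling \eqref{Ua} and that $\theta(g_a)$ has mean zero. Apply \eqref{NUc} with $W=U_a$, $U_c$ and $U$. The result is
\[
\nn{\RR_n}_*\lesssim\EE^{1/2}+(\eps+\delta+\EE^{1/2})\DD^{1/2}.
\]
Together with Steps 1 and 2, this proves the lemma. \qed

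\appendix

\section{The Limit System: Proof of Lemma \ref{Lm-limit}}\label{App-A}

\noindent\textbf{Step 1. The velocity problem.} Fix $B\in\mathbb R^3$. On $\S$, the operator $J=(w\times B)\cdot\nabla_w$ maps $w\cdot a$ to $w\cdot(B\times a)$. It is bounded and skew, and $J^3=-|B|^2J$. Hence $\mathfrak L_B$ is bounded and coercive for $|\cdot|_\nu$ on the microscopic part of $\S$. It is invertible there by the Lax-Milgram theorem.

Suppose $\mathfrak L_BH\in\W^1$. With $n=\nu+\kappa_0\beta$,
\[
(n-\kappa_0J)H=KH+\kappa_0P(\beta H)+\mathfrak L_BH,\qquad
(n-\kappa_0J)^{-1}=\frac1n+\frac{\kappa_0nJ+\kappa_0^2J^2}{n(n^2+\kappa_0^2|B|^2)}.
\]
The function $n$ is radial, Lipschitz and comparable to $\nu$. Each use of this formula gains one weight, so $H\in\W^0$. Then $H\in\W^1$ by \eqref{Ksmooth}. Difference quotients in $B$ solve equations of the same type. Therefore
\[
\mathbf H_1=\mathfrak L_B^{-1}P^\perp(\beta w),\qquad\mathbf H_2=\mathfrak L_B^{-1}\B
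\]
are smooth functions of $B$ with values in $\W^1$.

\smallskip\noindent\textbf{Step 2. The temperature.} Put $\mathbf K_l(B)=\av{\B\otimes\mathbf H_l}$. Problem \eqref{cell} reads
\[
H=\mathbf H_1\cdot j-\mathbf H_2\cdot\nabla\vartheta,\qquad\div(\mathbf K_2(B)\nabla\vartheta)=\div(\mathbf K_1(B)j).
\]
For $\xi\ne0$ we have $\xi\cdot\mathbf K_2\xi=\av{\mathfrak L_B(\xi\cdot\mathbf H_2),\xi\cdot\mathbf H_2}>0$. So the equation for $\vartheta$ is uniformly elliptic for bounded $B$. It has a unique solution of mean zero, which is smooth if $B$ and $j$ are.

\smallskip\noindent\textbf{Step 3. Local existence.} Let $\mathfrak R_Bj=j\times B-\av{\beta wG}$ be the right side of Ohm's law, regarded as a linear operator in $j$. Testing \eqref{cell} with $H$ gives $\int(\av{LH,H}+\av{\beta GH})\d x=0$. Since $j\cdot w=\kappa_0H-G$,
\[
\int j\cdot\mathfrak R_Bj\d x=\int\big(\av{\beta G^2}+\kappa_0\av{LH,H}\big)\d x\ge c\|j\|^2 .
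\]
Let $s\ge3$, $s'=\max(3,s-1)$ and $j=\nabla\times B$. Differentiating the equation for $\vartheta$ and using the Moser commutator estimate, we obtain
\[
\|[\p^\alpha,\mathfrak R_B]j\|\le C(\|B\|_{H^{s'}})\|B\|_{H^s},\qquad|\alpha|\le s .
\]
The usual energy estimate for MHD then gives
\[
\tfrac{\mathrm d}{\mathrm dt}\|(u,B)\|_{H^s}^2+c\|\nabla(u,B)\|_{H^s}^2\le C\big(\|(u,B)\|_{H^{s'}}\big)\|(u,B)\|_{H^s}^2 .
\]
It also holds for the Fourier-Galerkin approximations. The case $s=3$ fixes an interval $[0,T]$, and induction bounds all higher norms on it. Compactness yields a smooth solution. \qed

\section{Local Solutions: Proof of Lemma \ref{Lm-local}}\label{App-B}

Here $\eps$ and $\delta$ are fixed. Define $(U^{n+1},E^{n+1},B^{n+1})$ by \eqref{Ueq} and Maxwell's equations, with $\NN(U^n,U^n)$ on the right and with $(\eps E^n,B^n)$ as the coefficients of $Y$ and $\Omega$. By \eqref{tri} and \eqref{C1},
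\[
|\av{\NN(V_1,V_2),V}|\lesssim\eps\big(|V_1|_2|V_2|_++|V_1|_+|V_2|_2\big)|V|_+,
\]
and $\av{\LL V,V}\ge c|V|_+^2-C_{\eps,\delta}|V|_2^2$.

Apply $\p^\alpha Z^I$ without projecting. As in Section \ref{Sec:Proofs}, the commutators with $\LL$ are of lower order in $|I|$. The commutators with $\TT$ and the top-order electric term are absorbed for small $\eps$. All other force terms are bounded by $C_{\eps,\delta,N}\nn{U^{n+1}}^2$. Hence
\[
X_n=\sup_{t\le\tau}\big(\nn{U^n}^2+\|(\eps E^n,B^n)\|_{H^3}^2\big)+\int_0^\tau\nn{U^n}_+^2\d t
\]
satisfies $X_{n+1}\le Ce^{C_{\eps,\delta,N}\tau}(N^2+\eps^2X_n^2)$ as long as $X_n\le4CN^2$, with $C$ absolute.

The same estimate solves each linear problem. One smooths the data, the source and the coefficients, and adds a vanishing multiple of $(\Delta_x+\Delta_v-v\cdot\nabla_v)^2$ for each species. This operator commutes with $\p_x$ and $\Omega$, and with $Y$ up to lower order.

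For small $\eps$ and $\tau$ the iterates are bounded. Their differences contract in the analogous norm of order two. This gives existence and uniqueness, and continuity in time follows from the energy identities. The divergence constraints are propagated by Faraday's law and by conservation of mass.

For nonnegativity we use an $L^1$ estimate of the negative part, in the spirit of \cite{LZ}. For each species let $\phi=(1+|v|^2)\mathbf 1_{\{F<0\}}$, and let $y(t)$ be the sum over both species of $\iint|F|\phi$. In the weak form of any of the collision operators, the integrand contributing to $y'$ is the kernel times
\[
-FF_*(\phi'+\phi_*'-\phi-\phi_*),
\]
where the star marks the collision partner. Every collision conserves $|v|^2+|v_*|^2$. Checking the possible signs of $F$ and $F_*$, we see that this expression is at most
\[
|F||F_*|\big(\mathbf1_{\{F<0\}}(1+|v_*|^2)+\mathbf1_{\{F_*<0\}}(1+|v|^2)\big).
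\]
The quantities $\sup_x\int|F|\nu^3\d v$ and $\|E_\eps\|_{L^\infty}$ are bounded, and the magnetic force preserves $|v|$. Thus $y'\le C_{\eps,\delta,N}\,y$, and $y$ vanishes if it does so initially. \qed

\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system. \emph{Kinet. Relat. Models} \textbf{4} (2011), 901--918.

\bibitem{AS} D. Ars\'enio and L. Saint-Raymond, \emph{From the Vlasov-Maxwell-Boltzmann system to incompressible viscous electro-magneto-hydrodynamics.} Vol. 1. EMS, Z\"urich, 2019.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits of kinetic equations. I. Formal derivations. \emph{J. Stat. Phys.} \textbf{63} (1991), 323--344.

\bibitem{BGNS} C. Bardos, F. Golse, T. T. Nguyen and R. Sentis, The Maxwell-Boltzmann approximation for ion kinetic modeling. \emph{Phys. D} \textbf{376/377} (2018), 94--107.

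\bibitem{Brag} S. I. Braginskii, Transport processes in a plasma. \emph{Reviews of Plasma Physics} \textbf{1} (1965), 205--311.

\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu, Well-posedness for Hall-magnetohydrodynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{31} (2014), 555--565.

\bibitem{CLN} S. Chaturvedi, J. Luk and T. T. Nguyen, The Vlasov-Poisson-Landau system in the weakly collisional regime. \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 1103--1189.

\bibitem{DL} P. Degond and B. Lucquin-Desreux, Transport coefficients of plasmas and disparate mass binary gases. \emph{Transport Theory Statist. Phys.} \textbf{25} (1996), 595--633.

\bibitem{FG} P. Flynn and Y. Guo, The massless electron limit of the Vlasov-Poisson-Landau system. \emph{Comm. Math. Phys.} \textbf{405} (2024).

\bibitem{Glassey} R. T. Glassey, \emph{The Cauchy problem in kinetic theory.} SIAM, Philadelphia, 1996.

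\bibitem{GMM} B. Graille, T. E. Magin and M. Massot, Kinetic theory of plasmas: translational energy. \emph{Math. Models Methods Appl. Sci.} \textbf{19} (2009), 527--599.

\bibitem{Guo03} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians. \emph{Invent. Math.} \textbf{153} (2003), 593--630.

\bibitem{Guo06} Y. Guo, Boltzmann diffusive limit beyond the Navier-Stokes approximation. \emph{Comm. Pure Appl. Math.} \textbf{59} (2006), 626--687.

\bibitem{Herda} M. Herda, On massless electron limit for a multispecies kinetic system with external magnetic field. \emph{J. Differential Equations} \textbf{260} (2016), 7861--7891.

\bibitem{Jang} J. Jang, Vlasov-Maxwell-Boltzmann diffusive limit. \emph{Arch. Ration. Mech. Anal.} \textbf{194} (2009), 531--584.

\bibitem{JM} J. Jang and N. Masmoudi, Derivation of Ohm's law from the kinetic equations. \emph{SIAM J. Math. Anal.} \textbf{44} (2012), 3649--3669.

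\bibitem{JL} N. Jiang and Y.-L. Luo, From Vlasov-Maxwell-Boltzmann system to two-fluid incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law: convergence for classical solutions. \emph{Ann. PDE} \textbf{8} (2022), Paper No. 4.

\bibitem{JLZ} N. Jiang, Y.-L. Luo and T.-F. Zhang, Hydrodynamic limit of the incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law from the Vlasov-Maxwell-Boltzmann system: Hilbert expansion approach. \emph{Arch. Ration. Mech. Anal.} \textbf{247} (2023).

\bibitem{Lighthill} M. J. Lighthill, Studies on magneto-hydrodynamic waves and other anisotropic wave motions. \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{252} (1960), 397--430.

\bibitem{LZ} X. Lu and Y. Zhang, On nonnegativity of solutions of the Boltzmann equation. \emph{Transport Theory Statist. Phys.} \textbf{30} (2001), 641--657.

\bibitem{PWX} Y. Peng, H. Wang and Q. Xu, Derivation of the Hall-MHD equations from the Navier-Stokes-Maxwell equations. arXiv:2106.08645.

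\bibitem{Smu} J. Smulevici, Small data solutions of the Vlasov-Poisson system and the vector field method. \emph{Ann. PDE} \textbf{2} (2016), Paper No. 11.

\bibitem{Zhang} X. Zhang, From two species Vlasov-Maxwell-Boltzmann system to magnetohydrodynamics system. arXiv:2104.01843.

\end{thebibliography}

\end{document}
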